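# The number of ancestors of a long recombining chromosome

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traced far back under the coalescent with recombination, a chromosome of scaled length $R$ consists on average of $1+R$ segments. Wiuf and Hein (1997) asked how many different ancestors carry these segments, and their simulations suggested $1.28\,R/\log(1+R)$.

We prove that this number is $R/(\log R-\log\log R+c_*+o(1))$ almost surely, for a constant $c_*$, and we express it through the Lambert function up to a polynomially small relative error. The conjectured order is therefore correct, but the leading constant is $1$. We also find the size of the graph built by Hudson's algorithm: for every fixed sample size $n\ge2$ it has $\sim R^2\log\log R/(\log R)^2$ events.

Both results rest on a variance bound. We obtain it by reversing time in the equilibrium ancestral recombination graph, as Greven, Pfaffelhuber, Pokalyuk and Wakolbinger did for the ancestral selection graph.

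*AMS subject classifications:* Primary 92D10; secondary 60J80, 60J90.

*Keywords:* ancestral recombination graph, partitioning process, time reversal, branching process approximation.

## 1 Introduction

This paper determines how many individuals in the distant past have contributed genetic material to one long present-day chromosome. We identify the chromosome with $[0,R)$, where $R$ is the recombination rate on the coalescent time scale ($R=\rho/2$ in the usual notation). Backwards in time, recombination divides the material of one ancestor between two parents, and coalescence unites the material of two ancestors. The two mechanisms reach an equilibrium, and we study the number $M_\infty(R)$ of ancestors in this equilibrium as $R\to\infty$.

The same dynamics is the standard way to simulate genetic data. The algorithm of Hudson (1983), on which the programs ms and msprime are based, runs it for a sample of chromosomes and discards each locus once its most recent common ancestor is found. The number of events governs the cost of the algorithm. Simulations indicate roughly quadratic growth in $R$ (Kelleher, Etheridge and McVean, 2016), and quadratic upper estimates are discussed by Hein, Schierup and Wiuf (2005) and Baumdicker et al. (2022). To our knowledge, the true order has not been determined.

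The number of ancestors was first studied by Wiuf and Hein (1997). They showed that the mean number of segments is $1+R$, and proposed from simulations that $\mathbb E M_\infty(R)\approx1.28\,R/\log(1+R)$. Derrida and Jung-Muller (1999) treated the question by series expansions, simulation and a mean-field approximation. Lambert, Miró Pina and Schertzer (2021) proved that the material carried by the ancestor of the leftmost locus has length asymptotically exponential with mean $\log R$. This supports the order $R/\log R$. However, the ancestor of a given locus is a length-biased choice, so its law does not control the number of ancestors who carry very little material. We know of no earlier proof of an upper bound of order $R/\log R$, or of a law of large numbers. Logarithmic corrections also occur in branching models for the descent of a single genome; see Baird, Barton and Etheridge (2003) and Foutel-Rodier and Schertzer (2023).

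Our method comes from the theory of selective sweeps. Greven, Pfaffelhuber, Pokalyuk and Wakolbinger (2016), building on Pokalyuk and Pfaffelhuber (2013), reverse time in the equilibrium ancestral selection graph. In this way a question about fixation becomes a question about the descendants of one marked line added to a Poisson number of lines, and these descendants can be compared with a branching process. Without its crossover points, the ancestral recombination graph of Griffiths and Marjoram (1997) is the same reversible graph. We apply the time reversal to it with one and with two marked lines, and so obtain the first two moments of the number of ancestors.

**Outline of the paper.** Section 2 defines the model and states the results on the number of ancestors (Theorem 1) and on Hudson's algorithm (Theorem 2). Section 3 introduces the graph and its time reversal, proves the key variance bound (Proposition 3.1), and deduces Theorem 1. Theorem 2 is proved in Section 4.

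## 2 Model and main results

Fix a sample size $n\ge1$ and a length $R>0$. A *configuration* $\xi$ is a partition of $[0,R)\times\{1,\dots,n\}$ into finitely many *blocks*, each a finite union of sets $[p,q)\times\{i\}$. A block is the material carried by one ancestor. The Markov process $(\xi_t)_{t\ge0}$ has two kinds of transitions:

* *Coalescence.* Each pair of blocks merges at rate $1$.
* *Recombination.* Each block is cut at $x\in(0,R)$ at rate $dx$. It is replaced by its parts at loci $<x$ and at loci $\ge x$, and an empty part is discarded.

Unless stated otherwise, $\xi_0$ consists of the $n$ blocks $[0,R)\times\{i\}$.

A block *covers* the locus $x$ if it contains $(x,i)$ for some $i$, and it *meets* $A\subset[0,R)$ if it covers a locus of $A$. Let $M_\xi(A)$ be the number of blocks that meet $A$. We write $M_t(A)=M_{\xi_t}(A)$ and $M_t=M_t([0,R))$.

**Remark 2.1 (Restrictions).** The rates show that the restriction of $(\xi_t)$ to the loci of a finite union of intervals is again a Markov process. Its restriction to one interval of length $\ell$ is a translate of the process with $R=\ell$. Its restriction to one chromosome is the process with $n=1$.

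For $n=1$ this is the *partitioning process* (Esser, Probst and Baake, 2016; Lambert et al., 2021). It has a unique invariant law $\mu_R$, as we recall in Lemma 3.5. By Remark 2.1 these laws are consistent, so they define a random partition of $[0,\infty)$. Let $M_\infty(R)$ be the number of its blocks that meet $[0,R)$, and put
$$m(R)=\mathbb E M_\infty(R),\qquad V(R)=\operatorname{Var}M_\infty(R).$$

**Remark 2.2 (Notation).** Throughout, $\delta=1/65$. The Lambert function $W$ is defined on $[0,\infty)$ by $W(x)e^{W(x)}=x$. We write $|A|$ for Lebesgue measure and $\#$ for cardinality. The constants $c,C>0$ may change from line to line. They, and the constants in $O(\cdot)$, depend only on $n$.

**Theorem 1 (Number of ancestors).** *There is a constant $c_*\in(-\frac12,\infty)$ such that the following hold as $R\to\infty$.*

*a) $V(R)=O(R^{2-\delta})$ and*
$$m(R)=\frac{R}{W(e^{c_*}R)}+O(R^{1-\delta}\log R).$$

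*b) Almost surely, $M_\infty(R)=R/W(e^{c_*}R)+O(R^{1-\delta/4})$. In particular*
$$M_\infty(R)=\frac{R}{\log R-\log\log R+c_*+o(1)},$$
*and $M_\infty(R)\log R/R\to1$ almost surely and in $L^2$.*

**Remark 2.3 (Interpretation).** The term $\log\log R$ makes the convergence very slow. For example, $\log R/W(R)$ is about $1.32$ at $R=10^3$ and about $1.26$ at $R=2\cdot10^4$. This is in line with the factor $1.28$ seen in simulations. Formula (3.8) gives $c_*$ as a convergent integral, which we do not evaluate. The value of $\delta$ is not optimised.

For the second result we need one more definition.

**Definition 2.4 (Active loci and Hudson's algorithm).** For $n\ge2$, a locus is *active* if at least two blocks cover it. For $n=1$, all loci are called active. Let $K_\xi(A)$ be the number of blocks that cover an active locus of $A$, and define $K_t(A)$ and $K_t$ as for $M$. The blocks counted by $K_t$ are called *active*.

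For $n\ge2$, let $Z^{\rm co}$ be the total number of mergers of two active blocks. Let $Z^{\rm rec}$ be the total number of cuts that produce two active blocks.

The active blocks are the lineages kept by Hudson's algorithm, and $Z^{\rm co}+Z^{\rm rec}$ is its number of events. This includes recombinations in non-ancestral material trapped between ancestral segments.

**Theorem 2 (Size of Hudson's graph).** *Fix $n\ge2$ and let $R\to\infty$.*

1. *For every $\varepsilon\in(0,1)$,*
$$\sup_{2\le t\le(1-\varepsilon)\log\log R}\mathbb E\Big[\Big(\frac{\log R}{R}K_t-1\Big)^2\Big]\to0,\qquad \sup_{t\ge(1+\varepsilon)\log\log R}\mathbb E\Big[\frac{\log R}{R}K_t\Big]\to0 .$$
2. *For $Z=Z^{\rm co}$ and for $Z=Z^{\rm rec}$,*
$$\frac{(\log R)^2}{R^2\log\log R}\,Z\to\frac12\quad\text{in }L^1 .$$

Thus the number of events is slightly subquadratic in $R$, and to leading order it does not depend on the sample size.

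## 3 The ancestral recombination graph

### 3.1 Strategy of the proof and a key proposition

For a function $\phi$ on $(0,\infty)$, put
$$\mathcal R\phi(\ell)=2\int_0^\ell\phi(x)\,dx-\ell\,\phi(\ell).$$
In equilibrium, cuts increase the number of blocks at mean rate $\mathcal Rm(R)$, and mergers decrease it at mean rate $\frac12(m^2+V-m)$. The equation $\mathcal Rm=m^2/2$ leads to $R\approx m(\log m+\text{const})$. What has to be shown is that the variance may be neglected.

**Proposition 3.1 (Concentration).** *For $n\ge1$, $R\ge2$ and $0\le t\le(\log R)^2$,*
$$\operatorname{Var}K_t\le CR^{2-\delta}.$$

The proof has two parts.

* We embed the last $R^{-7/8}$ or so time units of the process in an equilibrium graph and reverse time. The material of two potential ancestors then spreads like two independent branching processes (Section 3.6).
* After this time, what remains of the material is confined to a few short regions of the chromosome. Distant regions are almost uncorrelated (Section 3.7).

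### 3.2 The graph as a particle system

Put $b=2R$ and $\lambda=2b=4R$. The *graph* is a system of lines in which each line splits into two at rate $b$ and each pair of lines merges at rate $1$. Each split is decorated independently with a uniform *crossover point* $x\in[0,b)$ and a uniformly random naming of the two new lines as *left* and *right*. A locus $y$ placed on a line follows a path through the graph. At a split it takes the left line if $y<x$, and the right line otherwise.

Place the blocks of a configuration $\xi$ on distinct lines, and let each $(y,i)$ follow its path. Grouping the points $(y,i)$ by the line they occupy at time $t$ gives the process $(\xi_t)$ started in $\xi$. This holds however many empty lines are present. Crossover points in $[R,b)$ do not cut any block. We include them so that the equilibrium graph has enough lines to hold all blocks.

### 3.3 Equilibrium and time reversal

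The next statement is the one-colony case of the time reversal in Section 3.3 of Greven et al. (2016), with decorations added.

**Proposition 3.2 (Time reversal).** *Start the graph with a Poisson$(\lambda)$ number of lines. Then it is stationary. Read from time $\tau$ back to time $0$, it is again a system in which lines split at rate $b$ and pairs merge at rate $1$. The independent decorations are now attached to the mergers.*

*Proof.* Give each initial line, and each line created in an event, an independent uniform label in $[0,1]$. The undecorated graph is then the path of a jump process on finite subsets $z\subset[0,1]$. The Poisson process of intensity $\lambda$ has density $e^{-\lambda}\lambda^{\#z}$ with respect to Lebesgue measure on unordered sets. A given point is replaced by an unordered pair with rate density $2b$, and a given pair is replaced by a point with rate density $1$. Since $\lambda^k\cdot2b=\lambda^{k+1}$, detailed balance holds. Given the undecorated graph, the decorations are i.i.d. ∎

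**Corollary 3.3 (Moments).** *For all $t$ and $R$ we have $\mathbb E M_t^3\le C(1+R)^3$ and $\mathbb P(M_t>3R)\le Ce^{-cR}$.*

*Proof.* By Remark 2.1 we may assume $R\ge n$. The process $M_t$ is dominated by the birth-death chain with rates $Rk$ and $\binom k2$, started in $n$. This chain is stochastically monotone, and the law of a Poisson$(2R)$ variable $\Pi'$ is invariant for it. Hence
$$\mathbb E\phi(M_t)\le\frac{\mathbb E\phi(\Pi')}{\mathbb P(\Pi'\ge n)}\le C\,\mathbb E\phi(\Pi')$$
for every increasing $\phi\ge0$. ∎

The total jump rate is at most $M_t^2+RM_t$. Corollary 3.3 therefore justifies our uses of Dynkin's formula.

### 3.4 Junctions and convergence to equilibrium

A point $x\in(0,R)$ is a *junction* if, for some $i$, the points $(x-,i)$ and $(x,i)$ lie in different blocks. For an interval $I$,
$$M_\xi(I)\le n\big(1+\#\{\text{junctions of }\xi\text{ in }I\}\big).\tag{3.1}$$
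A junction at $x$ is born only when a block covering $x$ is cut at $x$. Hence junctions are born with intensity at most $n\,dx\,dt$. The number born in $I$ during a time $r$ is dominated by a Poisson$(nr|I|)$ variable.

Let $\mathcal J_{s,t}$ consist of $0$, the junctions of $\xi_s$, and the junctions born during $(s,t]$. It has the following property.

**(J)** If $y$ is a locus and $x$ is the largest point of $\mathcal J_{s,t}$ with $x\le y$, then for each $i$ the points $(x,i)$ and $(y,i)$ share a block throughout $[s,t]$.

**Lemma 3.4 (Active loci become rare).** *Let $n\ge2$, and start from any configuration with $j$ junctions. Then*
$$\mathbb EK_t\le n\binom n2(1+j+nRt)e^{-t}.$$

*Proof.* Let $a_t(x)$ be the number of pairs $i<i'$ for which $(x,i)$ and $(x,i')$ lie in different blocks. Cuts do not change $a_t(x)$, and each such pair is united at rate $1$. So the conditional mean of $a_t(x)$, given the process up to time $s$, is $e^{-(t-s)}a_s(x)$. Conditioning at the birth time of each junction gives
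$$\mathbb E\sum_{x\in\mathcal J_{0,t}}a_t(x)\le\binom n2(1+j)e^{-t}+n\int_0^t\!\!\int_0^Re^{-(t-s)}\,\mathbb Ea_s(x)\,dx\,ds\le\binom n2(1+j+nRt)e^{-t}.$$
By (J), every active block covers an active point of $\mathcal J_{0,t}$. At most $n$ blocks cover any one point. ∎

**Lemma 3.5 (Equilibrium).** *Let $n=1$. There is a unique invariant law $\mu_R$, and its total variation distance from the law of $\xi_t$ is at most $2(1+R+2Rt)e^{-t}$. Under $\mu_R$:*

* *the number of blocks has third moment at most $C(1+R)^3$;*
* *an interval $I$ contains on average at most $|I|$ junctions;*
* *two loci $x,y$ share a block with probability $1/(1+|x-y|)$.*

*Proof.* Junctions in $I$ are born at rate $|I|$, and each disappears at rate $1$. So their mean number is at most $|I|$ at all times.

Run the process with $n=2$, with the first chromosome initially intact and the second divided according to a partition with $j$ junctions. When no locus is active, the two chromosomes are partitioned identically. By Lemma 3.4, this fails at time $t$ with probability at most $2(1+j+2Rt)e^{-t}$.

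Taking for the second partition a copy of $\xi_s$ shows that the laws of $\xi_t$ are Cauchy in total variation, with the stated bound. The limit is invariant, and by the same coupling it attracts every initial state. The first two properties pass to the limit by Fatou's lemma. The third holds because two loci are separated at rate $|x-y|$ and reunited at rate $1$. ∎

### 3.5 The balance equation

Let $k(t,\ell)$ and $v(t,\ell)$ be the mean and variance of $K_t([0,\ell))$. The operator $\mathcal R$ acts on the variable $\ell$.

**Lemma 3.6 (Balance equation).** *Consider the process on $[0,\ell)$. Let $D_t$ be the number of pairs of active blocks whose merger would give an inactive block. Then $0\le D_t\le K_t/2$, the function $k(\cdot,\ell)$ is absolutely continuous, and*
$$\partial_tk=\mathcal Rk-\tfrac12k^2-\tfrac12v+\tfrac12k-\mathbb ED_t.\tag{3.2}$$
*For $n=1$ in equilibrium,*
$$\mathcal Rm=\tfrac12(m^2+V-m).\tag{3.3}$$

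*Proof.* A cut at $x$ increases $K_t$ by one precisely if the block covers active loci on both sides of $x$. The number of such blocks is $K_t([0,x))+K_t([x,\ell))-K_t$. By Remark 2.1, the expectation of its integral over $x$ is $\mathcal Rk$.

A merger of two active blocks decreases $K_t$ by one, or by two for the pairs counted by $D_t$. Other mergers leave $K_t$ unchanged. This gives (3.2).

Suppose that the pair $B,B'$ is counted by $D_t$, and let $x$ be an active locus covered by $B$. Then $B'$ is the only other block covering $x$. So $B$ determines $B'$, and $D_t\le K_t/2$.

For $n=1$ we have $D_t=0$, and the same computation under $\mu_\ell$ gives (3.3). ∎

### 3.6 A branching representation of the number of ancestors

In Sections 3.6–3.8, $R$ is large. Put
$$\theta=\lceil R^{1/8}\rceil,\qquad T=\theta/R,$$
and divide $[0,R)$ into $\theta$ half-open *boxes* of length $1/T$.

**Definition 3.7 (The material of a founder).** The branching process $(X_s)_{s\ge0}$ takes values in finite families of intervals, and starts with the single interval $[0,R)$. Each interval $I$ is duplicated at rate $b$. At rate $\lambda$ it is replaced by $I\cap[0,x)$ or by $I\cap[x,b)$, with probability $\frac12$ each, where $x$ is uniform on $[0,b)$. Empty intervals are deleted.

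This is a continuous-time relative of the process of Baird, Barton and Etheridge (2003).

**Lemma 3.8 (Size and location of the family).** *For every $L>0$ and every box $J$,*
$$\mathbb P\Big(\sup_{s\le T}\#X_s>L\Big)\le\frac{1+\theta}{L},\qquad\mathbb P(\text{some interval of }X_T\text{ meets }J)\le\frac1\theta.$$

*Proof.* Each of the two kinds of replacement occurs with intensity $dx$ on $[0,b)$. So an interval $I$ loses length at mean rate $b|I|$, which equals its gain by duplication. The total length is therefore a martingale with mean $R$.

The interval $I$ is deleted at rate $b-|I|$. Hence $\#X_s$ is a submartingale with mean $1+Rs$, and Doob's inequality gives the first bound.

Let $g=|J|=1/T$. An interval meeting $J$ is duplicated at rate $b$, and ceases to meet $J$ at rate at least $b-g$. An interval that misses $J$ has no descendant that meets $J$. Comparison with a linear birth-death process bounds the second probability by
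$$\frac{g}{b-(b-g)e^{-gT}}\le\frac{g}{b(1-e^{-1})}\le\frac1\theta.\qquad∎$$

For a finite family $\mathcal X$ of intervals, and for $\tau\ge0$, define
$$f_{\mathcal X}(\xi)=\prod_{I\in\mathcal X}\Big(1-\frac{K_\xi(I)}{\lambda}\Big)^+,\qquad u_\tau(\xi)=1-\mathbb Ef_{X_\tau}(\xi).$$

**Lemma 3.9 (Branching representation).** *Let $\xi$ be a configuration with at most $3R$ blocks, and let $A$ be its set of active loci. For $0\le\tau\le T$,*
$$\mathbb E_\xi\big[(M_\tau(A)-\lambda u_\tau(\xi))^2\big]\le CR^{2-1/8}.$$

*Proof. Step 1: time reversal.* Start the graph with a Poisson$(\lambda)$ number $\Pi$ of lines. If $\Pi\ge\#\xi$, place the blocks of $\xi$ on distinct lines chosen uniformly at random. Otherwise place nothing. Call a line at time $\tau$ *successful* if it carries material at a locus of $A$. Given $\Pi\ge\#\xi$, the number of successful lines has the law of $M_\tau(A)$ under $\mathbb P_\xi$.

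Write $(x)_1=x$ and $(x)_2=x(x-1)$. For $j\in\{1,2\}$ we have $(k)_j\,\mathbb P(\Pi=k)=\lambda^j\,\mathbb P(\Pi+j=k)$. Thus Proposition 3.2 gives
$$\mathbb P(\Pi\ge\#\xi)\;\mathbb E_\xi\big[(M_\tau(A))_j\big]=\lambda^j\,\mathbb P_j(\text{all founders are successful}).\tag{3.4}$$
Here $\mathbb P_j$ is the law of the reversed graph started with $\Pi+j$ lines, $j$ of which are marked as *founders*. The blocks are placed at reversed time $\tau$.

Let $N_s$ be the number of lines at reversed time $s$. Under $\mathbb P_j$, this process has density $(N_0)_j/\lambda^j$ with respect to its stationary law. For large $R$, the Cauchy–Schwarz inequality gives
$$\mathbb E_j|N_s-\lambda|\le2\sqrt\lambda\qquad\text{for all }s.\tag{3.5}$$

*Step 2: painting.* Give each founder a colour. On every line, paint in that colour those loci of $[0,R)$ whose path leads to the founder. In reversed time the paint evolves as follows:

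* At a split, both new lines inherit the paint.
* At a merger with crossover point $x$, the new line takes the paint of the left line below $x$, and that of the right line from $x$ on.

A founder is successful if and only if some line at reversed time $\tau$ receives a block covering a locus of $A$ that has the founder's colour on that line.

*Step 3: coupling.* Until two painted lines merge, each painted line carries one interval of one colour. If there are $p$ painted lines, each is duplicated at rate $b$ and merges with an unpainted line at rate $N_s-p$. Such a merger acts on its interval exactly like a replacement in Definition 3.7.

By matching jumps at the smaller of the two rates, we couple the painted intervals with $j$ independent copies $X^1,\dots,X^j$ of $X$. The coupling fails at rate at most
$$p\,|N_s-p-\lambda|+\binom p2\le p\,|N_s-\lambda|+2p^2 .$$
Put $L=R^{1/4}$. By Lemma 3.8 and (3.5), the probability that up to time $\tau$ the coupling fails or $p$ exceeds $2L$ is at most
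$$\frac{2(1+\theta)}{L}+T\big(4L\sqrt\lambda+8L^2\big)=O(R^{-1/8}).$$
By (3.5) we also have $\mathbb P_j(N_\tau<3R)=O(R^{-1/2})$.

*Step 4: placing the blocks.* Outside these events, the $p\le2L$ painted lines draw without replacement from an urn that holds the blocks of $\xi$ and $N_\tau-\#\xi$ blanks. Drawing with replacement instead changes probabilities by at most $p^2/N_\tau$.

With replacement, a line painted on $I$ draws a block meeting $I\cap A$ with probability $K_\xi(I)/N_\tau$, independently of the other lines. This probability differs from $K_\xi(I)/\lambda$ by at most $|N_\tau-\lambda|/\lambda$. So the conditional probability that all founders are successful differs from $\prod_{i=1}^j(1-f_{X^i_\tau}(\xi))$ by at most
$$\frac{4L^2}{3R}+\frac{2L\,|N_\tau-\lambda|}{\lambda}.$$
By (3.5), this error has expectation $O(R^{-1/4})$.

Since $\mathbb P(\Pi\ge\#\xi)=1-O(1/R)$, equation (3.4) now gives
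$$\mathbb E_\xi\big[(M_\tau(A))_j\big]=\lambda^j\big(u_\tau(\xi)^j+O(R^{-1/8})\big),\qquad j=1,2.$$
Expanding the square proves the lemma. ∎

### 3.7 Decorrelation of distant regions

Two regions of the chromosome that lie on opposite sides of a gap change simultaneously only when two blocks that meet both of them merge. For two single loci, this observation underlies the mixing estimates of Depperschmidt, Pardoux and Pfaffelhuber (2015). We need a version for long regions.

**Lemma 3.10 (Covariance bound).** *Let $S,S'$ be unions of boxes with $\inf S'-\sup S\ge d>0$. Let $\mathcal X,\mathcal X'$ be finite families of intervals contained in $S$ and $S'$, respectively. For $t\le(\log R)^2$,*
$$\big|\operatorname{Cov}\big(f_{\mathcal X}(\xi_t),f_{\mathcal X'}(\xi_t)\big)\big|\le C\,\frac{\#\mathcal X\,\#\mathcal X'\,|S|\,|S'|^2}{R^2\,d}\,(\log R)^{15}.$$

*Proof.* Divide each box into equal half-open *cells* of length between $\frac12$ and $1$. For a block $B$, let $\nu(B)$ and $\nu'(B)$ be the numbers of cells of $S$ and of $S'$ that it meets. Call $B$ *joint* if both numbers are positive. Put
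$$\Lambda(\xi)=1+nt+\max_{\text{cells }Q}\#\{\text{junctions of }\xi\text{ in }Q\}.$$
By (3.1), $M_\xi(Q)\le n\Lambda(\xi)$ for every cell $Q$.

*Step 1: simultaneous jumps.* Let $(P_r)$ be the semigroup of the process. The processes
$$F_s=P_{t-s}f_{\mathcal X}(\xi_s),\qquad F'_s=P_{t-s}f_{\mathcal X'}(\xi_s)$$
are bounded martingales with deterministic initial values. Their paths have finite variation, because $r\mapsto P_rf(\xi)$ is Lipschitz for each $\xi$ and each bounded $f$. Hence the covariance equals $\mathbb E\sum_{s\le t}\Delta F_s\,\Delta F'_s$.

By Remark 2.1, $F_s$ depends only on the restriction of $\xi_s$ to $S$, and $F'_s$ only on its restriction to $S'$. Since $S$ lies to the left of $S'$, no cut changes both restrictions. A merger changes both only if both blocks are joint.

*Step 2: the effect of one merger.* Let $\hat\xi$ arise from $\xi$ by merging $B_1$ and $B_2$. Realise the processes started in $\xi$ and in $\hat\xi$ on the same graph. Use the same placement for both, except that in $\hat\xi$ the material of $B_1$ starts on the line of $B_2$.

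At loci not covered by $B_1$, the two processes agree at all times. So for $I\subset S$,
$$\big|K_{\xi_r}(I)-K_{\hat\xi_r}(I)\big|\le\sum_{Q\subset S:\ B_1\text{ meets }Q}\big(M_{\xi_r}(Q)+M_{\hat\xi_r}(Q)\big).$$
For $r\le t$, each summand has mean at most $2n\Lambda(\xi)$, by (3.1) and the bound on births of junctions. Therefore
$$|P_rf_{\mathcal X}(\xi)-P_rf_{\mathcal X}(\hat\xi)|\le\frac{2n\,\#\mathcal X}{\lambda}\,\Lambda(\xi)\,\nu(B_1).$$
Exchanging the roles of $B_1$ and $B_2$ gives the corresponding bound for $\mathcal X'$, with $\nu'(B_2)$.

For cells $Q\subset S$ and $Q'\subset S'$, let $H_s(Q,Q')$ be the number of blocks of $\xi_s$ that meet both. Write $\Lambda_s=\Lambda(\xi_s)$. Then
$$\sum_{B\text{ joint}}\nu(B)\le\sum_{Q,Q'}H_s(Q,Q'),\qquad\sum_B\nu'(B)=\sum_{Q'}M_s(Q')\le2n|S'|\Lambda_s .$$
Each pair of blocks merges at rate $1$. So the absolute value of the covariance is at most
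$$C\,\frac{\#\mathcal X\,\#\mathcal X'\,|S'|}{R^2}\sum_{Q,Q'}\int_0^t\mathbb E\big[\Lambda_s^3H_s(Q,Q')\big]\,ds.\tag{3.6}$$

*Step 3: joint blocks are rare.* Fix $Q,Q'$ and write $H_s=H_s(Q,Q')$. Mergers increase $H_s$ by one at rate at most $M_s(Q)M_s(Q')$. By (3.1), this rate has mean at most $C(\log R)^4$. Cuts never increase $H_s$, and cuts between $Q$ and $Q'$ decrease it by one at rate at least $d\,H_s$. Since $H_0=n$, Dynkin's formula gives
$$d\int_0^t\mathbb EH_s\,ds\le n+Ct(\log R)^4\le C(\log R)^6 .$$

There are at most $2R$ cells, and the number of junctions in each is dominated by a Poisson$(n(\log R)^2)$ variable. Hence $\mathbb E[\Lambda_s^4;\,\Lambda_s>(\log R)^3]\le C/R$. Since $H_s\le n\Lambda_s$ and $d\le R$, each integral in (3.6) is at most $C(\log R)^{15}/d$. There are at most $4|S||S'|$ pairs of cells. ∎

### 3.8 Proof of Proposition 3.1

By Corollary 3.3 we may assume that $R$ is large. Put $\tau=\min(t,T)$ and $s=t-\tau$, and let $A$ be the set of loci active at time $s$. We compare $K_t$ with $M_t(A)$, then $M_t(A)$ with $\lambda u_\tau(\xi_s)$, and finally bound the variance of $u_\tau(\xi_s)$.

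*Step 1: loci that become inactive.* An inactive locus stays inactive, so $Y=M_t(A)-K_t$ is nonnegative. For $n=1$ it vanishes. By (J), each block counted by $Y$ covers a point of $\mathcal J_{s,t}$ that became inactive during $(s,t]$, and it is the only block covering that point. A given locus becomes inactive at rate at most $1$. Hence
$$\mathbb EY\le(1+nRs)T+nRT\le CR^{1/8}(\log R)^2.$$
By Corollary 3.3, $\mathbb EY^2\le(\mathbb EY)^{1/2}(\mathbb EM_t^3)^{1/2}\le CR^{2-1/8}$.

*Step 2: the branching representation.* On $\{M_s\le3R\}$ we apply Lemma 3.9 at time $s$. On the complement we use Hölder's inequality and Corollary 3.3. This gives
$$\mathbb E\big[(M_t(A)-\lambda u_\tau(\xi_s))^2\big]\le CR^{2-1/8}.$$
If $t\le T$, then $u_\tau(\xi_s)$ is deterministic and the proof is complete. So assume $\tau=T$.

*Step 3: two independent families.* Let $\mathcal X,\mathcal X'$ be independent copies of $X_T$, independent of $\xi_s$. By Fubini's theorem,
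$$\operatorname{Var}u_T(\xi_s)=\mathbb E\Big[\operatorname{Cov}\big(f_{\mathcal X}(\xi_s),f_{\mathcal X'}(\xi_s)\,\big|\,\mathcal X,\mathcal X'\big)\Big].$$
Put $\kappa=R^{1/64}$ and $d=R/\kappa$. Call $(\mathcal X,\mathcal X')$ *good* if

* each family has at most $\kappa\theta$ intervals and meets at most $\kappa$ boxes, and
* every box met by $\mathcal X$ is at distance at least $d$ from every box met by $\mathcal X'$.

At most $5\theta^2/\kappa$ ordered pairs of boxes are at distance less than $d$. So Lemma 3.8, Markov's inequality and independence show that the pair is good with probability at least $1-C/\kappa$.

Fix a good pair. List the boxes met by either family from left to right, and break the list at every gap of length at least $d$. This produces at most $2\kappa$ *clusters*. Each interval lies in one cluster, and each cluster contains intervals of only one family. Let $g_i=f_{\mathcal X_i}(\xi_s)$, where $\mathcal X_i$ is the family of intervals in the $i$-th cluster.

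For any set $\mathcal I$ of clusters, apply Lemma 3.10 to its leftmost cluster and the union of the others, and repeat. The result is
$$\Big|\mathbb E\prod_{i\in\mathcal I}g_i-\prod_{i\in\mathcal I}\mathbb Eg_i\Big|\le C\kappa\,\frac{(\kappa\theta)^2(\kappa R/\theta)^3}{R^2\cdot R/\kappa}(\log R)^{15}=C\,\frac{\kappa^7}{\theta}(\log R)^{15}.$$
We use this for the set of all clusters, for the clusters of $\mathcal X$, and for those of $\mathcal X'$. It follows that the conditional covariance is $O(\kappa^7\theta^{-1}(\log R)^{15})$ for good pairs. For other pairs it is at most $1$. Thus
$$\operatorname{Var}u_T(\xi_s)\le CR^{-1/64}(\log R)^{15}\le CR^{-\delta}.$$
Together with Steps 1 and 2, this proves the proposition. ∎

### 3.9 Proof of Theorem 1

Take $n=1$ and $t=(\log R)^2$. By Lemma 3.5 and the third moment bounds, $M_t$ and $M_\infty(R)$ can be coupled so that their difference is bounded in $L^2$ as $R\to\infty$. Proposition 3.1 then gives $V(R)=O(R^{2-\delta})$.

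A block that meets $[0,R+h)$ but not $[0,R)$ begins at a junction in $[R,R+h)$. By Lemma 3.5, $m$ is therefore increasing and $1$-Lipschitz, with $m(0+)=1$. Summing over the blocks $B$ of the partition of $[0,R)$, the Cauchy–Schwarz inequality gives
$$R^2=\Big(\mathbb E\sum_B|B|\Big)^2\le m(R)\,\mathbb E\sum_B|B|^2=m(R)\int_0^R\!\!\int_0^R\frac{dx\,dy}{1+|x-y|}.$$
Hence $m(R)\ge R/(2\log(1+R))$.

Put $w=(m-V)/2$. By (3.3), $w=\frac12m^2+Rm-2\int_0^Rm$. So $w$ is locally Lipschitz, $w(0+)=\frac12$, and $w'=(m+R)m'-m$ almost everywhere. Consequently
$$\Big(\frac Rm-\log m\Big)'=-\frac{w'}{m^2}.$$
Integration by parts yields the exact identity
$$\frac{R}{m(R)}-\log m(R)=-\frac12+\frac1{2m(R)}+\frac{V(R)}{2m(R)^2}+\int_0^R\frac{V(x)m'(x)}{m(x)^3}\,dx.\tag{3.7}$$
The integrand is bounded near $0$ and is $O(x^{-1-\delta}(\log x)^3)$ as $x\to\infty$. It is nonnegative and does not vanish almost everywhere. Hence
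$$c_*=-\frac12+\int_0^\infty\frac{V(x)m'(x)}{m(x)^3}\,dx\tag{3.8}$$
lies in $(-\frac12,\infty)$, and the right side of (3.7) equals $c_*+O(R^{-\delta}(\log R)^3)$.

For $y=R/m(R)$ this says
$$y+\log y=\log(e^{c_*}R)+O(R^{-\delta}(\log R)^3).$$
The left side has derivative at least $1$ in $y$, so $y=W(e^{c_*}R)+O(R^{-\delta}(\log R)^3)$. Since $W(e^{c_*}R)=\log R-\log\log R+c_*+o(1)$, part a) and the convergence in $L^2$ follow.

For part b), put $R_j=j^{4/\delta}$. Chebyshev's inequality gives
$$\mathbb P\big(|M_\infty(R_j)-m(R_j)|>R_j^{1-\delta/4}\big)\le Cj^{-2},$$
so almost surely only finitely many of these events occur. Moreover, $M_\infty$ is increasing, $m$ is $1$-Lipschitz, and $R_{j+1}-R_j=O(R_j^{1-\delta/4})$. Thus $M_\infty(R)-m(R)=O(R^{1-\delta/4})$ almost surely, and b) follows from a). ∎

## 4 Proof of Theorem 2

Throughout this section $n\ge2$ is fixed.

### 4.1 Heuristics

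On long intervals, the balance equation is close to $\mathcal Rk=k^2/2$. To leading order, this says that $\ell/k(t,\ell)$ increases by one when $\log\ell$ increases by one. On short intervals, $\ell/k(t,\ell)$ is roughly $e^t$, because a locus is still active with probability of order $e^{-t}$. This suggests
$$K_t\approx\frac{R}{e^t+\log R}.$$
The number of lineages should therefore stay near $R/\log R$ until time $\log\log R$, and then fall quickly. During this period, mergers occur at rate about $R^2/(2(\log R)^2)$. We make this rigorous with sub- and supersolutions of (3.2).

### 4.2 Some lemmas

For $a>0$, put
$$\psi_a(\ell)=\frac{\ell}{W(\ell/a)}=a\,e^{W(\ell/a)}.$$
Then $\psi_a\ge a$, $\psi_a(0+)=a$ and $\ell=\psi_a\log(\psi_a/a)$. Differentiating the last relation gives $(\ell+\psi_a)\psi_a'=\psi_a$. So $\mathcal R\psi_a-\psi_a^2/2$ is constant, and
$$\mathcal R\psi_a=\tfrac12(\psi_a^2-a^2).\tag{4.1}$$

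**Lemma 4.1 (Comparison).** *Let $G$ be bounded and measurable on $[s_0,s_1]\times(0,R]$, and absolutely continuous in its first variable. Suppose that $G(s_0,\cdot)\le0$. Suppose also that, for each $\ell$, we have $\partial_sG\le\mathcal RG$ at almost every $s$ with $G(s,\ell)>0$. Then $G\le0$.*

*Proof.* Put $g(s)=\int_0^RG(s,x)^+\,dx$. Where $G>0$ we have $\mathcal RG\le2g$. Hence $G(s,\ell)^+\le2\int_{s_0}^sg$ for all $s$ and $\ell$. Integrating over $\ell$ and applying Gronwall's lemma gives $g=0$, and then $G^+=0$. ∎

**Lemma 4.2 (Upper bound).** *As $R\to\infty$, $\ \sup_{t\ge0}k(t,R)\le(1+o(1))R/\log R$.*

*Proof.* Fix $\eta>0$, and put $a=\max(n,1/\eta)$ and $\phi=(1+\eta)\psi_a$. Then $\phi-1\ge\psi_a$, so (4.1) gives $\mathcal R\phi\le\phi(\phi-1)/2$. Wherever $k>\phi$, equation (3.2) yields
$$\partial_tk\le\mathcal Rk-\tfrac12k(k-1)\le\mathcal Rk-\tfrac12\phi(\phi-1)\le\mathcal R(k-\phi).$$
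Since $k(0,\cdot)=n\le\phi$, Lemma 4.1 shows that $k\le\phi$. Finally, $\psi_a(R)\sim R/\log R$, and $\eta$ is arbitrary. ∎

**Lemma 4.3 (Short intervals).** *For $t\ge1$ and $\ell>0$,*
$$k(t,\ell)\ge e^{-t}\max\Big(1,\frac{c\,\ell}{\log(2+\ell)}\Big).$$

*Proof.* Let $U$ be the set of $x\in[0,\ell)$ for which $(x,1)$ and $(x,2)$ lie in different blocks of $\xi_t$. Each locus belongs to $U$ with probability $e^{-t}$, and the loci of $U$ are active. This gives $k\ge e^{-t}$.

For a block $B$, let $g_B=|\{x\in U:(x,1)\in B\}|$. Then $\sum_Bg_B=|U|$, and blocks with $g_B>0$ are active. By the Cauchy–Schwarz inequality,
$$\ell^2e^{-2t}\le k(t,\ell)\,\mathbb E\sum_Bg_B^2\le k(t,\ell)\int_0^\ell\!\!\int_0^\ell q_t(x,y)\,dx\,dy.$$
Here $q_t(x,y)$ is the probability that, at time $t$, the block of $(x,1)$ contains $(y,1)$ but not $(x,2)$.

Put $r=|x-y|$. This event is left at rate $1+r$. It is entered at rate at most $1$, and only from states in which $(x,1)$ and $(x,2)$ are separated. Thus $\partial_tq_t\le e^{-t}-(1+r)q_t$, which gives
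$$e^tq_t\le e^{-rt}+\frac1r\le\frac2r\qquad\text{for }t\ge1.$$
Also $q_t\le e^{-t}$. So the double integral is at most $Ce^{-t}\ell\log(2+\ell)$. ∎

**Lemma 4.4 (Lower bound).** *Let $\varepsilon\in(0,1)$. Uniformly in $2\le t\le(1-\varepsilon)\log\log R$, we have $k(t,R)\ge(1-o(1))R/\log R$.*

*Proof.* Fix $\eta\in(0,1)$, and let $R$ be large in terms of $n$, $\varepsilon$ and $\eta$. Put
$$\beta=(\log R)^{1-\varepsilon/2},\qquad a=e^{-2\beta},\qquad\ell_0=(\log R)^{3/\delta},\qquad\phi=(1-\eta)\psi_a .$$
We consider times $s\in[t-1,t]$.

*Lengths $\ell\le\ell_0$.* Lemma 4.3 gives $k(s,\ell)\ge\max(e^{-\beta},\ell/\beta)$. If $W(\ell/a)\ge\beta$, then $\psi_a(\ell)\le\ell/\beta$. Otherwise $\psi_a(\ell)\le ae^\beta=e^{-\beta}$. Hence
$$k(s,\ell)\ge\phi(\ell)\qquad\text{for }\ell\le\ell_0.\tag{4.2}$$

*Lengths $\ell_0<\ell\le R$.* Here $\beta\le W(\ell/a)\le\log R+2\beta\le3\log R$. Also $s\le(\log\ell)^2$, so Proposition 3.1 gives
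$$v(s,\ell)\le C\ell^{2-\delta}\le C\ell^2/(\log R)^3.$$
Since $\psi_a(\ell)\ge\ell/(3\log R)$, equation (4.1) shows that
$$\mathcal R\phi-\tfrac12\phi^2=\tfrac12(1-\eta)(\eta\psi_a^2-a^2)\ge\tfrac12v .$$
By (3.2) and $\mathbb ED_s\le k/2$, it follows that
$$\partial_sk\ge\mathcal Rk-\tfrac12k^2-\tfrac12v\ge\mathcal R(k-\phi)\qquad\text{wherever }\ell>\ell_0\text{ and }k<\phi.\tag{4.3}$$

*The initial condition.* Define
$$h(s,\ell)=(\ell-\ell_0/2)\,e^{-\ell_0(s-t+1)/2}\,\mathbf 1_{\{\ell>\ell_0\}}.$$
For $\ell>\ell_0$, direct integration gives
$$\mathcal Rh=-\tfrac12\ell_0\,\ell\,e^{-\ell_0(s-t+1)/2}\le\partial_sh.$$
For these $\ell$ we also have $h(t-1,\ell)\ge\ell/2\ge\ell/\beta\ge\phi(\ell)$.

Put $G=\phi-h-k$. By the last inequality and (4.2), $G(t-1,\cdot)\le0$. Wherever $G>0$, we have $k<\phi$, and hence $\ell>\ell_0$ by (4.2). There (4.3) gives $\partial_sG\le\mathcal RG$. By Lemma 4.1, $G\le0$. Therefore
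$$k(t,R)\ge\phi(R)-Re^{-\ell_0/2}\ge\frac{(1-\eta)R}{\log R+2\beta}-1 .$$
Since $\beta=o(\log R)$ and $\eta$ is arbitrary, the lemma follows. ∎

### 4.3 Proof of Theorem 2

**1. The number of lineages.** The first limit follows from Lemmas 4.2 and 4.4 and Proposition 3.1. The second follows from the bound
$$k(t,R)\le C(1+Rt)e^{-t}\tag{4.4}$$
of Lemma 3.4.

**2. The number of events.** Put $t_1=(\log R)^2$ and $z_R=R^2\log\log R/(\log R)^2$. For every $\varepsilon>0$, (4.4) gives
$$\int_{(1+\varepsilon)\log\log R}^\infty k(t,R)^2\,dt=o(z_R).$$
Combining this with Lemmas 4.2 and 4.4 and letting $\varepsilon\downarrow0$, we obtain
$$\int_0^{t_1}k(t,R)^2\,dt\sim z_R .$$

For $t\le t_1$, Proposition 3.1 and Corollary 3.3 give
$$\mathbb E\big|K_t(K_t-1)-k(t,R)^2\big|\le CR^{2-\delta/2}.$$
The integral of this bound over $[0,t_1]$ is $o(z_R)$. For $t>t_1$, (4.4) and Corollary 3.3 give
$$\mathbb EK_t^2\le(\mathbb EK_t)^{1/2}(\mathbb EM_t^3)^{1/2}\le CR^2t^{1/2}e^{-t/2},$$
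whose integral over $(t_1,\infty)$ tends to $0$. Hence
$$\frac1{z_R}\int_0^\infty\binom{K_t}2\,dt\to\frac12\quad\text{in }L^1 .$$

This integral is the total compensator of the process that counts mergers of active blocks. Its difference from $Z^{\rm co}$ therefore has second moment $\mathbb EZ^{\rm co}=O(z_R)$. So $Z^{\rm co}/z_R\to\frac12$ in $L^1$.

Finally, let $Z'$ be the number of mergers in which $K_t$ drops by two. By Lemma 3.6 and (4.4),
$$\mathbb EZ'=\int_0^\infty\mathbb ED_t\,dt\le\frac12\int_0^\infty k(t,R)\,dt=O(R).$$
The process $K_t$ starts at $n$ and, by (4.4), is almost surely absorbed at $0$. Thus $Z^{\rm rec}=Z^{\rm co}+Z'-n$, and $Z^{\rm rec}/z_R\to\frac12$ in $L^1$ as well. ∎

## References

Baird, S. J. E., Barton, N. H. and Etheridge, A. M. (2003). The distribution of surviving blocks of an ancestral genome. *Theor. Popul. Biol.* **64**, 451–471.

Baumdicker, F. et al. (2022). Efficient ancestry and mutation simulation with msprime 1.0. *Genetics* **220**, iyab229.

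Depperschmidt, A., Pardoux, É. and Pfaffelhuber, P. (2015). A mixing tree-valued process arising under neutral evolution with recombination. *Electron. J. Probab.* **20**.

Derrida, B. and Jung-Muller, B. (1999). The genealogical tree of a chromosome. *J. Stat. Phys.* **94**, 277–298.

Esser, M., Probst, S. and Baake, E. (2016). Partitioning, duality, and linkage disequilibria in the Moran model with recombination. *J. Math. Biol.* **73**, 161–197.

Foutel-Rodier, F. and Schertzer, E. (2023). Convergence of genealogies through spinal decomposition with an application to population genetics. *Probab. Theory Related Fields* **187**, 697–751.

Greven, A., Pfaffelhuber, P., Pokalyuk, C. and Wakolbinger, A. (2016). The fixation time of a strongly beneficial allele in a structured population. *Electron. J. Probab.* **21**. arXiv:1402.1769.

Griffiths, R. C. and Marjoram, P. (1997). An ancestral recombination graph. In *Progress in Population Genetics and Human Evolution*, IMA Vol. Math. Appl. **87**, 257–270. Springer.

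Hein, J., Schierup, M. H. and Wiuf, C. (2005). *Gene Genealogies, Variation and Evolution.* Oxford University Press.

Hudson, R. R. (1983). Properties of a neutral allele model with intragenic recombination. *Theor. Popul. Biol.* **23**, 183–201.

Kelleher, J., Etheridge, A. M. and McVean, G. (2016). Efficient coalescent simulation and genealogical analysis for large sample sizes. *PLoS Comput. Biol.* **12**, e1004842.

Lambert, A., Miró Pina, V. and Schertzer, E. (2021). Chromosome painting: how recombination mixes ancestral colors. *Ann. Appl. Probab.* **31**, 826–864.

Pokalyuk, C. and Pfaffelhuber, P. (2013). The ancestral selection graph under strong directional selection. *Theor. Popul. Biol.* **87**, 25–33.

Wiuf, C. and Hein, J. (1997). On the number of ancestors to a DNA sequence. *Genetics* **147**, 1459–1468.
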